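\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sX}{\mathsf X}
\newcommand{\sy}{\mathsf y}
\newcommand{\ba}{\mathsf a}
\newcommand{\bb}{\mathsf b}
\newcommand{\bo}{\mathsf o}
\newcommand{\dd}{\mathrm d}
\newcommand{\veff}{v^{\mathrm{eff}}}
\DeclareMathOperator{\sign}{sign}

\title{Hard Rod Hydrodynamics from a Maximal Inequality\\ and a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

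\begin{document}
\maketitle

\paragraph{Abstract}
We give a short proof of the hydrodynamic limit of Ferrari, Franceschini, Grevino and Spohn for hard rods with variable, possibly negative, lengths. All the laws of large numbers follow from one uniform estimate on the height field, obtained from Kingman's bound for the maximum of a random walk. Existence and uniqueness for the hydrodynamic equation, and the equation of the quasiparticle trajectories, follow from one identity between differentials. The argument also determines the lifespan of the solution, which can be finite when there are negative lengths.

\medskip
\noindent{\sl Keywords:} hard rods, hydrodynamics, height field, Kingman's bound

\noindent{\sl MSC 2020:} 82C21, 60F15, 60G55, 35L65

\section{Introduction}

Hard rods are intervals of the real line that move freely until they touch. If the velocity $v$ and the length $r$ are attached to a quasiparticle, two colliding rods trade places, each jumping by the length of the other. On the Euler scale, the density $g_t(q,v,r)$ of quasiparticles at position $q$ obeys
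\begin{align}\label{pde}
\partial_t g+\partial_q\bigl(g\,\veff_g\bigr)=0,\qquad
\veff_g:=v+\frac{v\sigma_g-\zeta_g}{1-\sigma_g}=\frac{v-\zeta_g}{1-\sigma_g},
\end{align}
where
\begin{align}\label{bracket}
\sigma_g:=\langle g\rangle,\qquad \zeta_g:=\langle vg\rangle,\qquad
\langle k\rangle:=\iint r\,k(v,r)\,dv\,dr .
\end{align}
For rods of equal length the equation was proposed by Percus \cite{P} and derived by Boldrighini, Dobrushin and Sukhov \cite{BDS}. Ferrari, Franceschini, Grevino and Spohn \cite{FFGS} consider arbitrary real lengths and nonhomogeneous Poisson initial data. They write the position of a rod as the position of a free particle plus the height of a random field. From this they obtain the convergence of the empirical measure to the unique solution of \eqref{pde}, and Gaussian fluctuations described by the field of L\'evy and Chentsov \cite{C}. Ferrari and Olla \cite{FO} review this approach and carry it to the diffusive scale.

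Doyon, Spohn and Yoshimura \cite{DSY} showed that a change of coordinates depending on the state turns the equations of generalized hydrodynamics into free transport. For \eqref{pde} it is akin to the passage to Lagrangian coordinates in gas dynamics \cite{W}. H\"ubner and Doyon \cite{HD} combine this change with height functions and prove well-posedness by a contraction argument, which Aggarwal and Nicoletti \cite{AN} adapt to the Toda lattice. The theorems of \cite{HD} require an integrable scattering shift, which excludes hard rods. It is remarked there, however, that for hard rods the fixed point equation is scalar and monotone.

In this note we prove the main results of \cite[Section 2]{FFGS} by two short arguments. We keep the height representation of that paper, which is the definition of the model when lengths can be negative, and use none of its lemmas.

The first argument is probabilistic. The law of large numbers for the field is stated point by point in \cite{FFGS,FO}. To reach the empirical measure, \cite{FFGS} inverts the random position maps by monotonicity, applies the Mecke formula, and sketches an extension to negative lengths. We show instead that the error in the field at $z$ is at most $\delta|z|+W$ for all $z$ at once, where $W\to0$ almost surely and in $L_1$. This single bound places each rod near its limit position, keeps distant rods from coming back, and gives uniform integrability. Both signs of $r$ are treated together. The ingredients are classical: Kingman's bound \cite{K62}, whose short proof we include, and the submartingale argument for Glivenko--Cantelli theorems \cite[Chapter II]{Po}.

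The second argument is the height function derivation of \cite[Section 3]{HD}, and the idea belongs to \cite{DSY,HD}. What we add is that for rods, of any lengths, it can be made into a complete proof resting on the single identity \eqref{key}. It needs neither the dressing operator nor the contraction of \cite{HD}. It replaces the calculus of dilations and shifts, the evolution formulas, the group property and the three-part analysis of characteristics in \cite[Section 5]{FFGS}.

Section \ref{S2} contains the definitions and statements. It also makes explicit three conditions that are needed for the statements of \cite{FFGS} to be meaningful and true. The estimate on the field is proved in Section \ref{S3}, the limit theorems in Section \ref{S4}, and the theorem on equation \eqref{pde} in Section \ref{S5}.

\section{Summary of main results}\label{S2}

Throughout, $f$ belongs to the class $\mathcal F$ of \cite{FFGS}. This means that $f(x,v,r)\ge0$ is measurable, is $C^1$ in $x$, and for some function $\gamma$ satisfies
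\begin{align}\label{F}
f,\ |\partial_xf|\le\gamma(v,r),\qquad
\iint(1+v^2+r^2)\,\gamma\,dv\,dr<\infty,\qquad
\langle f(x,\cdot,\cdot)\rangle>0\ \text{ for all }x.
\end{align}
We often omit the arguments $(v,r)$. Put $\mu:=f\,dx\,dv\,dr$. As in \cite{FFGS}, take a Poisson process on $\RR^3\times(0,\infty)$ with intensity $\mu\otimes ds$, and let $\sX^\eps$ be the projection to $\RR^3$ of its points with $s<1/\eps$. Then $\sX^\eps$ is Poisson with intensity $\mu/\eps$. Write
\[
\sN^\eps\Phi:=\eps\sum_{(x,v,r)\in\sX^\eps}\Phi(x,v,r),\qquad
\mu\Phi:=\int\Phi\,d\mu,\qquad
\chi_{t,z}:=\one\{x+vt<z\}-\one\{x<0\}.
\]
The \emph{height field}, the \emph{dilation} at time $t$, the \emph{quasiparticle position} and the \emph{mass flow}, together with their means, are
\begin{align*}
\sH^\eps(t,z)&:=\sN^\eps(r\chi_{t,z}), & H(t,z)&:=\mu(r\chi_{t,z}),\\
\sQ^\eps(t,z)&:=z+\sH^\eps(t,z), & Q(t,z)&:=z+H(t,z),\\
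\sy^\eps_{v,t}(x)&:=\sQ^\eps(t,x+vt), & y_{v,t}(x)&:=Q(t,x+vt),\\
\mathsf j^\eps(x,v,t)&:=\sH^\eps(t,x+vt)-\sH^\eps(0,x), & j(x,v,t)&:=H(t,x+vt)-H(0,x).
\end{align*}
Call a time $t$ \emph{regular} if $Q(t,\cdot)$ is a bijection of $\RR$ with a differentiable inverse. We check in Section \ref{S3} that all times near $0$ are regular, and that all times are regular when the lengths are nonnegative. Let $C$ be the inverse of $Q(0,\cdot)$, and set $u_{v,t}(q):=y_{v,t}(C(q))$.

\begin{theorem}[\rm Law of large numbers]\label{T1}
For each $t\in\RR$, almost surely, $\sH^\eps(t,\cdot)\to H(t,\cdot)$ locally uniformly as $\eps\to0$. Hence $\mathsf j^\eps(x,v,t)\to j(x,v,t)$ and $\sy^\eps_{v,t}(x)\to y_{v,t}(x)$ for all $x,v$, almost surely.
\end{theorem}

\begin{corollary}[\rm Tagged quasiparticle]\label{C1}
For all $q,v,t$, we have $\sy^\eps_{v,t}(C(q))\to u_{v,t}(q)$ almost surely. If the lengths are nonnegative, the same holds with $C(q)$ replaced by the microscopic inverse $\mathsf C^\eps(q):=\inf\{x:\sQ^\eps(0,x)\ge q\}$.
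\end{corollary}

The \emph{empirical length measure} and its macroscopic counterpart are
\[
\sK^\eps_t\varphi:=\sN^\eps\bigl(r\,\varphi(\sy^\eps_{v,t}(x),v,r)\bigr),\qquad
\kappa_t\varphi:=\mu\bigl(r\,\varphi(y_{v,t}(x),v,r)\bigr).
\]
A \emph{test function} at time $t$ is a Borel function $\varphi$ on $\RR^3$ with the following properties.
\begin{itemize}
\item[(T1)] $|r\varphi(q,v,r)|\le\psi(v,r)\,\theta(|q|)$, where $\psi\ge0$, $\iint\psi^2\gamma<\infty$, and $\theta:[0,\infty)\to[0,\infty)$ is nonincreasing and integrable.
\item[(T2)] The discontinuities of all the functions $\varphi(\cdot,v,r)$ lie in a countable set $E$ such that $\{z:Q(t,z)\in E\}$ has Lebesgue measure zero.
\end{itemize}
At a regular time every countable $E$ is allowed. The functions treated in \cite{FFGS} are $\phi(v,r)\one\{a\le q\le b\}$ with $\phi$ bounded. They correspond to $\psi=\|\phi\|_\infty|r|$ and $E=\{a,b\}$.

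\begin{theorem}[\rm Law of large numbers for the empirical measure]\label{T2}
For every $t\in\RR$, regular or not, and every test function $\varphi$,
\[
\lim_{\eps\to0}\sK^\eps_t\varphi=\kappa_t\varphi\qquad\text{almost surely and in }L_1.
\]
\end{theorem}

For time-space points $\ba,\bb\in\RR^2$, let $\dd(\ba,\bb)$ be the integral of $r^2\,d\mu$ over the particles whose line $(t,x+vt)_{t\in\RR}$ meets the segment $[\ba,\bb]$. Let $\bo$ be the origin. When $\dd$ is finite, the associated \emph{L\'evy Chentsov field} $\eta$ is the centered Gaussian field with covariance $\frac12\bigl(\dd(\bo,\ba)+\dd(\bo,\bb)-\dd(\ba,\bb)\bigr)$.

\begin{theorem}[\rm Positional fluctuations]\label{T3}
Let $\dd$ be finite. The finite dimensional distributions of $\eta^\eps:=\eps^{-1/2}(\sH^\eps-H)$ converge to those of $\eta$. In particular, the variables $\eps^{-1/2}\bigl(\sy^\eps_{v,t}(x)-y_{v,t}(x)\bigr)$, for finitely many $(x,v,t)$, converge jointly in law to $\eta(t,x+vt)$.
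\end{theorem}

\paragraph{Macroscopic evolution}
The macroscopic density of \cite{FFGS} is
\begin{align}\label{g}
g_t(q,v,r):=f\bigl(y_{v,t}^{-1}(q),v,r\bigr)\,\frac{d}{dq}y_{v,t}^{-1}(q).
\end{align}
This formula makes sense exactly when $t$ is regular. In that case the substitution $q=y_{v,t}(x)$ gives $\kappa_t\varphi=\iiint r\,\varphi\,g_t\,dq\,dv\,dr$.

Let $I\ni0$ be a nondegenerate interval. A \emph{solution} of \eqref{pde} on $I$ is a measurable function $h_t(q,v,r)$ with the following properties.
\begin{itemize}
\item[(S1)] For each $(v,r)$, $h$ is continuous in $(t,q)\in I\times\RR$. On each compact set of $(t,q)$, $|h|$ is bounded by some $\gamma'(v,r)$ with $\iint|r|(1+|v|)\gamma'<\infty$.
\item[(S2)] $\sup_q\sigma_h(t,q)<1$ for each $t\in I$.
\item[(S3)] For each $(v,r)$, $\partial_th+\partial_q(h\veff_h)=0$ in the sense of distributions.
\end{itemize}
This class contains the dominated classical solutions considered in \cite{FFGS}.

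\begin{theorem}[\rm Hydrodynamic equation]\label{T4}
Equation \eqref{pde} has a solution on $I$ with initial value $g_0$ if and only if every $t\in I$ is regular. In that case $(g_t)_{t\in I}$ is the only solution, and it satisfies \eqref{pde} pointwise. Moreover, $t\mapsto u_{v,t}(q)$ is the only solution on $I$ of
\begin{align}\label{ode}
\dot u(t)=\veff_g(u(t),v,t),\qquad u(0)=q .
\end{align}
\end{theorem}

\paragraph{Remarks on the hypotheses}
Three conditions above are not spelled out in the statements of \cite{FFGS}.

\smallskip
\noindent1. \emph{Regular times.} It is asserted in \cite{FFGS} that free transport preserves $\mathcal F$. For every $f$ that does remain in $\mathcal F$, and for every $f$ with nonnegative lengths, criterion \eqref{reg} below shows that Theorem \ref{T4} holds with $I=\RR$. But take
\[
f=8e^{-x^2}\bigl(2\cdot\one_{[0,1]\times[0,1]}(v,r)+\one_{[3,4]\times[-1,0]}(v,r)\bigr).
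\]
Then $\langle f(x)\rangle=4e^{-x^2}$ and $f\in\mathcal F$, while $\langle f(3-v)\rangle\le8e^{-4}-4e^{-1}<-1$. By \eqref{reg} the time $1$ is not regular. So $g_1$ is undefined, and there is no solution on $[0,1]$.

\smallskip
\noindent2. \emph{Test functions.} Integrability of $\varphi$ alone does not suffice in Theorem \ref{T2}. Take positive lengths, $t=0$ and $\varphi=\one\{q\in B\cap[1,2]\}$, where $B$ is a dense $G_\delta$ set of measure zero. Then $\kappa_0\varphi=0$. For small $\eps$, the positions of the rods in $[1,2]$ are piecewise affine in $\eps$ with nonzero slopes. By Baire's theorem there are arbitrarily small $\eps$ for which all these positions lie in $B$. Hence $\limsup\sK^\eps_0\varphi=\kappa_0\one_{[1,2]}>0$. The null set condition in (T2) matters only at a time that is not regular, when $Q(t,\cdot)$ may collapse a set of positive measure to a point. As usual in weak convergence, $\varphi$ must not jump at such an atom.

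\smallskip
\noindent3. \emph{Finite distance.} The field $\eta$ exists only if $\dd$ is finite. This holds when $\iint r^2|v|\gamma<\infty$, but does not follow from \eqref{F}. It is used only in Theorem \ref{T3}.

\section{Line processes and height fields}\label{S3}

\paragraph{The mean field}
Let $F(x,v,r):=\int_0^xf(x',v,r)\,dx'$. Integrating $f\chi_{t,z}$ in $x$ gives
\begin{align}\label{Q}
Q(t,z)=z+\langle F(z-vt)\rangle .
\end{align}
By \eqref{F} and dominated convergence, $Q$ is $C^1$ and
\begin{align}\label{dQ}
dQ=(1+\sigma)\,dz-\zeta\,dt,\qquad
\sigma(t,z):=\langle f(z-vt)\rangle,\quad \zeta(t,z):=\langle vf(z-vt)\rangle .
\end{align}
For the same reason $\sigma$ is bounded and $C^1$, and $\partial_z\zeta$ is continuous. Both $|\zeta|$ and $|\partial_t\sigma|$ are at most $c:=\iint|vr|\gamma$. Since $Q(0,0)=0$ and $\sigma(0,\cdot)>0$, we get
\begin{align}\label{growth}
\sign(z)\,Q(t,z)\ge|z|-c|t| .
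\end{align}
Thus $Q(t,z)\to\pm\infty$ as $z\to\pm\infty$. It follows that
\begin{align}\label{reg}
t\text{ is regular}\iff 1+\sigma(t,z)>0\ \text{ for all }z .
\end{align}
The right side holds when $c|t|\le1$. It holds for all $t$ when the lengths are nonnegative.

\paragraph{Poisson sums}
We use the mapping, superposition and marking properties of Poisson processes, and the formulas for the mean, variance and characteristic function of a Poisson sum \cite{K93}. If $\Phi$ is $\mu$-integrable, then
\begin{align}\label{slln}
\sN^\eps\Phi\to\mu\Phi\qquad\text{almost surely and in }L_1 .
\end{align}
Indeed, for $\Phi\ge0$ the process $s\mapsto s\,\sN^{1/s}\Phi$ is nondecreasing and has stationary independent increments, so the usual law of large numbers applies.

Let $\mathcal G_\eps$ be the $\sigma$-field generated by $(\sX^{\eps'})_{\eps'\le\eps}$. For $\eps'<\eps$, given $\mathcal G_{\eps'}$, each point of $\sX^{\eps'}$ belongs to $\sX^\eps$ with probability $\eps'/\eps$. Therefore $(\sN^\eps\Phi)_{\eps>0}$ is a martingale for $(\mathcal G_\eps)$. Its paths are right continuous.

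\paragraph{Uniform law of large numbers}
Fix $t$, and let $\psi(v,r)$ satisfy $m:=\iint\psi^2\gamma<\infty$. By the Cauchy--Schwarz inequality, $\mu|\psi\chi_{t,z}|\le\iint|\psi|\,|z-vt|\,\gamma<\infty$. For $\delta>0$ define
\begin{align}\label{W}
\Delta^\eps(z):=\sN^\eps(\psi\chi_{t,z})-\mu(\psi\chi_{t,z}),\qquad
W^\eps_{\psi,\delta}:=\sup_{z\in\RR}\bigl(|\Delta^\eps(z)|-\delta|z|\bigr)\ge0 .
\end{align}
Since $\Delta^\eps$ is left continuous, the supremum may be restricted to dyadic $z$.

\begin{proposition}[\rm Uniform error bound]\label{P}
As $\eps\to0$, $W^\eps_{\psi,\delta}\to0$ almost surely and in $L_1$.
\end{proposition}

\begin{proof}
For $z\ge0$, the difference $M(z):=\Delta^\eps(z)-\Delta^\eps(0)$ is the centered sum of $\eps\psi(v,r)$ over the particles with $0\le x+vt<z$. The points $(x+vt,v,r)$ form a Poisson process with intensity $f(z-vt,v,r)/\eps\le\gamma(v,r)/\eps$. Add an independent Poisson process so that the total intensity is $\gamma/\eps$, and let $\bar M(z)$ be the centered sum for the enlarged process. Then $M(z)=\EE[\bar M(z)\,|\,\sX^\eps]$, so
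\begin{align}\label{jensen}
\EE\sup_{z\ge0}\bigl(M(z)-\delta z\bigr)\le\EE\sup_{z\ge0}\bigl(\bar M(z)-\delta z\bigr).
\end{align}

The process $\bar M$ has stationary independent increments, mean zero and variance $\eps mz$. We now follow Kingman. For $\ell>0$ let $S_n:=\max_{0\le k\le n}\bigl(\bar M(k\ell)-\delta k\ell\bigr)$. Splitting off the first step shows that $S_{n+1}$ has the law of $(\xi+S_n)^+$, where $\xi$ is an independent copy of $\bar M(\ell)-\delta\ell$. Hence
\[
\EE S_n^2\le\EE S_{n+1}^2\le\EE(\xi+S_n)^2=\EE S_n^2-2\delta\ell\,\EE S_n+\eps m\ell+\delta^2\ell^2 ,
\]
and so $\EE S_n\le\eps m/(2\delta)+\delta\ell/2$. Let $n\to\infty$, and then let $\ell\to0$ along powers of $2$. By monotone convergence, \eqref{jensen} is at most $\eps m/(2\delta)$. The same argument applies to $-\psi$ and to $z\le0$. Adding the four bounds and using \eqref{slln},
\[
\EE W^\eps_{\psi,\delta}\le\EE|\Delta^\eps(0)|+\frac{2\eps m}{\delta}\longrightarrow0 .
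\]

Finally, as a process in $\eps$, $W^\eps_{\psi,\delta}$ is an integrable supremum of countably many right continuous submartingales. It is therefore a submartingale, and its supremum over $(0,\eps_0]$ can be computed along a fixed countable set. Doob's inequality gives, for every $\lambda>0$,
\[
\PP\Bigl(\sup_{\eps\le\eps_0}W^\eps_{\psi,\delta}>\lambda\Bigr)\le\lambda^{-1}\,\EE W^{\eps_0}_{\psi,\delta}\longrightarrow0\qquad(\eps_0\to0).
\]
This is the almost sure convergence.
\end{proof}

\section{Hard rod limit theorems}\label{S4}

\paragraph{Law of large numbers}
For $\psi=r$, definition \eqref{W} says that
\begin{align}\label{unif}
|\sQ^\eps(t,z)-Q(t,z)|=|\sH^\eps(t,z)-H(t,z)|\le\delta|z|+W^\eps_{r,\delta}\qquad\text{for all }z .
\end{align}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C1}]
Proposition \ref{P} and \eqref{unif}, with $\delta=1/n$ for every $n$, give the theorem. Since the convergence is locally uniform, $\sy^\eps_{v,t}(x^\eps)\to y_{v,t}(x)$ whenever $x^\eps\to x$. For nonnegative lengths, the increasing functions $\sQ^\eps(0,\cdot)$ converge to the strictly increasing function $Q(0,\cdot)$, so $\mathsf C^\eps(q)\to C(q)$. The corollary follows.
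\end{proof}

\paragraph{Hard rod hydrodynamics}

\begin{proof}[Proof of Theorem \ref{T2}]
For a particle $(x,v,r)$ write $z=x+vt$, $y=Q(t,z)$ and $\sy^\eps=\sQ^\eps(t,z)$. For $0<\delta\le\frac12$ set
\[
\Phi:=r\varphi(y,v,r),\qquad
\omega_\delta:=\sup\bigl\{|r\varphi(q,v,r)-\Phi|:\ |q-y|<\delta(1+|z|)\bigr\}.
\]
The supremum can be taken over $q\in\mathbb Q\cup E$, so $\omega_\delta$ is measurable. By \eqref{growth}, every $q$ in it satisfies $|q|\ge|z|/2-c|t|-1$. By (T1), both $|\Phi|$ and $\omega_\delta$ are then at most
\[
2\,\psi(v,r)\,\theta\bigl((|z|/2-c|t|-1)^+\bigr),
\]
which is $\mu$-integrable because $f\le\gamma$. By (T2), $\omega_\delta\to0$ $\mu$-almost everywhere as $\delta\to0$. Hence $\mu\omega_\delta\to0$.

Almost surely $W^\eps_{r,\delta}<\delta$ for all small $\eps$, and then \eqref{unif} gives $|\sK^\eps_t\varphi-\sN^\eps\Phi|\le\sN^\eps\omega_\delta$. Since $\mu\Phi=\kappa_t\varphi$, it follows from \eqref{slln} that
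\[
\limsup_{\eps\to0}|\sK^\eps_t\varphi-\kappa_t\varphi|\le\mu\omega_\delta\qquad\text{almost surely.}
\]
Letting $\delta=1/n\to0$ proves the almost sure convergence.

For the convergence in $L_1$, let $A\ge0$. By \eqref{growth} and \eqref{unif}, a particle with $|\sy^\eps|\le A$ has
\[
|z|<L:=1+2\bigl(A+c|t|+W^\eps_{r,1/2}\bigr).
\]
Applying \eqref{W} at the points $\pm L$, we get
\[
\sN^\eps\bigl(\psi\one\{|\sy^\eps|\le A\}\bigr)
\le\sN^\eps\bigl(\psi\chi_{t,L}-\psi\chi_{t,-L}\bigr)
\le2L\Bigl(1+\iint\psi\gamma\Bigr)+2W^\eps_{\psi,1}.
\]
Let $A_s$ be the length of the interval $\{\theta>s\}$. Then $\theta(|q|)\le\int_0^{\theta(0)}\one\{|q|\le A_s\}\,ds$ and $\int_0^{\theta(0)}A_s\,ds=\int_0^\infty\theta<\infty$. Taking $A=A_s$ and integrating in $s$, we find a constant $c'$, independent of $\eps$, such that
\[
|\sK^\eps_t\varphi-\kappa_t\varphi|\le c'+c'\bigl(W^\eps_{r,1/2}+W^\eps_{\psi,1}\bigr).
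\]
The minimum of the left side and $c'$ tends to $0$ in $L_1$ by bounded convergence. The excess over $c'$ tends to $0$ in $L_1$ by Proposition \ref{P}.
\end{proof}

If $\mu\psi<\infty$, no decay of $\varphi$ is needed. One may take $\theta\equiv1$ and use the bounds $\omega_\delta\le2\psi$ and $|\sK^\eps_t\varphi|\le\sN^\eps\psi$ instead.

\paragraph{Positional fluctuations}

\begin{proof}[Proof of Theorem \ref{T3}]
As in \cite{FFGS,FO}, this is the central limit theorem for Poisson sums. Up to a $\mu$-null set, $(\chi_\ba-\chi_\bb)^2$ is the indicator of the lines meeting $[\ba,\bb]$. Thus $\dd(\ba,\bb)=\mu\bigl(r^2(\chi_\ba-\chi_\bb)^2\bigr)$. Since $\chi_\bo=0$, the covariance of $\eta$ is $\mu(r^2\chi_\ba\chi_\bb)$. For a finite sum $\Phi=r\sum_k\lambda_k\chi_{\ba_k}$,
\[
\EE\exp\Bigl(i\sum_k\lambda_k\eta^\eps(\ba_k)\Bigr)
=\exp\Bigl(\eps^{-1}\mu\bigl(e^{i\sqrt\eps\,\Phi}-1-i\sqrt\eps\,\Phi\bigr)\Bigr)
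\longrightarrow e^{-\mu(\Phi^2)/2},
\]
by dominated convergence, because $|e^{is}-1-is|\le s^2/2$. The limit is the characteristic function of $(\eta(\ba_k))_k$. The last assertion holds because $\sy^\eps_{v,t}(x)-y_{v,t}(x)=\sqrt\eps\,\eta^\eps(t,x+vt)$.
\end{proof}

\section{Macroscopic dynamics}\label{S5}

\paragraph{The equation as an exact differential}
Differentials are taken in $(t,q)\in I\times\RR$, with $(v,r)$ fixed. If $h$ satisfies (S1) and (S2), then $\sigma_h$, $\zeta_h$ and $\veff_h$ are continuous. Condition (S3) says that the continuous form
\[
\alpha_h:=h\,(dq-\veff_h\,dt)
\]
has zero integral around every rectangle. Equivalently, $\alpha_h$ is the differential of a $C^1$ function. By the definition of $\veff_h$, for any $C^1$ function $Z(t,q)$,
\begin{align}\label{key}
dZ=(1-\sigma_h)\,dq+\zeta_h\,dt\quad\Longrightarrow\quad
dq-\veff_h\,dt=\frac{d(Z-vt)}{1-\sigma_h}.
\end{align}

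\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Existence.} Suppose that every $t\in I$ is regular, and let $Z(t,\cdot)$ be the inverse of $Q(t,\cdot)$, so that $y_{v,t}^{-1}=Z-vt$. By \eqref{dQ}, \eqref{reg} and the inverse function theorem, $Z$ is $C^1$ and
\[
dZ=\frac{dq+\zeta\,dt}{1+\sigma},\qquad g=\frac{f(Z-vt)}{1+\sigma},
\]
where $\sigma$ and $\zeta$ are evaluated at $(t,Z)$. The second formula gives
\[
1-\sigma_g=\frac1{1+\sigma},\qquad \zeta_g=\frac{\zeta}{1+\sigma}.
\]
Since $1+\sigma$ is continuous, positive and bounded, $g$ satisfies (S1) and (S2). The hypothesis of \eqref{key} holds with $h=g$, so
\[
\alpha_g=f(Z-vt)\,d(Z-vt)=d\bigl[F(Z-vt)\bigr].
\]
This proves (S3). By the regularity noted after \eqref{dQ}, the derivatives $\partial_tg$ and $\partial_q(g\veff_g)$ exist and are continuous. Hence \eqref{pde} holds pointwise.

\smallskip
\emph{Trajectories.} By \eqref{key}, a curve starting at $q$ solves \eqref{ode} if and only if $Z(t,u(t))-vt$ keeps its initial value $C(q)$. This means that $u(t)=Q(t,C(q)+vt)=u_{v,t}(q)$.

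\smallskip
\emph{Uniqueness and necessity.} Let $h$ be any solution on $I$ with $h_0=g_0$. We no longer assume that the times in $I$ are regular. Let
\[
G(t,q,v,r):=\int_0^qh_t(p,v,r)\,dp-\int_0^th_s(0,v,r)\,\veff_h(0,v,s)\,ds ,
\]
so that $dG=\alpha_h$, and now define $Z:=q-\langle G\rangle$. By (S1) we may differentiate inside the bracket. Since
\[
\langle h\veff_h\rangle=\frac{\zeta_h-\zeta_h\sigma_h}{1-\sigma_h}=\zeta_h ,
\]
the function $Z$ satisfies the hypothesis of \eqref{key}.

By (S2), $\inf_q\partial_qZ>0$ for each $t$. So for each $v$ the map $(t,q)\mapsto(t,Z-vt)$ is a $C^1$ diffeomorphism of $I\times\RR$ onto itself. By \eqref{key}, $dG$ is a multiple of $d(Z-vt)$. Hence, for fixed $(v,r)$, $G$ is a function of $Z-vt$ alone.

We identify this function at time $0$. At the point $q=Q(0,x)$, formula \eqref{g} gives $G=\int_0^qg_0=F(x)$, and then \eqref{Q} gives $Z=x$. Therefore $G=F(Z-vt)$ everywhere. Inserting this in the definition of $Z$ and using \eqref{Q},
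\[
q=Z+\langle F(Z-vt)\rangle=Q(t,Z(t,q)).
\]
So the $C^1$ bijection $Z(t,\cdot)$ is the inverse of $Q(t,\cdot)$, and every $t\in I$ is regular. Finally,
\[
h_t=\partial_qG=f(Z-vt)\,\partial_qZ=g_t .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} A. Aggarwal and M. Nicoletti. Hydrodynamic limit of the Toda lattice. arXiv:2611.23805, 2026.

\bibitem{BDS} C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov. One-dimensional hard rod caricature of hydrodynamics. \emph{J. Stat. Phys.} 31:577--616, 1983.

\bibitem{C} N. N. Chentsov. L\'evy Brownian motion for several parameters and generalized white noise. \emph{Theory Probab. Appl.} 2:265--266, 1957.

\bibitem{DSY} B. Doyon, H. Spohn and T. Yoshimura. A geometric viewpoint on generalized hydrodynamics. \emph{Nucl. Phys. B} 926:570--583, 2018.

\bibitem{FFGS} P. A. Ferrari, C. Franceschini, D. G. E. Grevino and H. Spohn. Hard rod hydrodynamics and the L\'evy Chentsov field. arXiv:2211.11117, 2022.

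\bibitem{FO} P. A. Ferrari and S. Olla. Multitime fields and hard rod scaling limits. arXiv:2511.05230, 2025.

\bibitem{HD} F. H\"ubner and B. Doyon. Existence and uniqueness of solutions to the generalized hydrodynamics equation. arXiv:2411.04922, 2024.

\bibitem{K62} J. F. C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika} 49:315--324, 1962.

\bibitem{K93} J. F. C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{P} J. K. Percus. Exact solution of kinetics of a model classical fluid. \emph{Phys. Fluids} 12:1560--1563, 1969.

\bibitem{Po} D. Pollard. \emph{Convergence of Stochastic Processes}. Springer, 1984.

\bibitem{W} D. H. Wagner. Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions. \emph{J. Differential Equations} 68:118--136, 1987.

\end{thebibliography}

\end{document}
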